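\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\se}{(SSE)_{\alpha}}

\begin{document}
\title{Euler's equations and one escaping trajectory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Chae's theorem that a discretely self-similar profile of the 3D Euler equations is constant in space if its gradient vanishes at infinity and its vorticity decays faster than the rate set by the scaling. Earlier proofs first show that the vorticity has compact support, and then eliminate it by $L^q$ estimates with $q\downarrow 0$. We need neither step. The self-similar flow expands volume, so some trajectory carries nonzero vorticity to infinity, and along it the vorticity decays too slowly. The same argument covers all scaling exponents and the magnetohydrodynamic system (MHD).\\
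\ \\
\noindent{\bf AMS Subject Classification Number:} 35Q31, 76B03, 76W05\\
\noindent{\bf Keywords:} Euler equations, discretely self-similar solution, particle trajectory, MHD
\end{abstract}

\section{The main theorems}

The velocity $v(x,t)$ and the pressure $p(x,t)$ of an ideal incompressible fluid in $\R^3$ obey the Euler equations
$$
(E)\left\{\begin{aligned}
&\frac{\partial v}{\partial t}+(v\cdot\nabla)v=-\nabla p,\\
&\mathrm{div}\,v=0,\\
&v(x,0)=v_0(x).
\end{aligned}\right.
$$
Divergence-free data $v_0\in H^m(\R^3)$, $m>5/2$, give rise to a unique local solution (see \cite{kat,maj}). Conditions under which a solution cannot blow up in a self-similar or discretely self-similar manner have been found in \cite{cha07,cha-shv,cha-tsai,cha,xue,civ}, among other works. The theorems stated in this paper are those of Chae \cite{cha}, who obtained them from a maximum principle in the far field. Our contribution is a simpler proof.

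To state them, fix $\alpha\neq-1$ and a point $(x_*,T)$, and write
$$
v(x,t)=\frac{V(y,s)}{(T-t)^{\frac{\alpha}{\alpha+1}}},\quad
p(x,t)=\frac{P(y,s)}{(T-t)^{\frac{2\alpha}{\alpha+1}}},\quad
y=\frac{x-x_*}{(T-t)^{\frac{1}{\alpha+1}}},\quad
s=\log\frac{T}{T-t}.
$$
In these variables (E) reads
$$
\se\left\{\begin{aligned}
&\frac{\partial V}{\partial s}+\frac{\alpha}{\alpha+1}V+\frac{1}{\alpha+1}(y\cdot\nabla)V+(V\cdot\nabla)V=-\nabla P,\\
&\mathrm{div}\,V=0.
\end{aligned}\right.
$$
The solution $v$ is called self-similar if $V$ is independent of $s$, and discretely self-similar if $V$ is periodic in $s$. We take the period $S_0$ to be positive and put $\Omega=\mathrm{curl}\,V$. The notation $V\in C^1_sC^2_y(\R^{3+1})$ means that $V$, $\partial_sV$, $\nabla V$ and $\nabla^2V$ are continuous.

\begin{thm}[Chae \cite{cha}]\label{t1}
Let $V\in C^1_sC^2_y(\R^{3+1})$ be an $S_0$-periodic solution of $\se$ such that
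\begin{equation}\label{decay}
|\nabla V(y,s)|\to0\quad\mbox{as $|y|\to\infty$, uniformly for $s\in[0,S_0]$}.
\end{equation}
Suppose either that $\alpha<-1$, or that $\alpha>-1$ and
\begin{equation}\label{decayk}
|\Omega(y,0)|=O(|y|^{-k})\quad\mbox{as $|y|\to\infty$}
\end{equation}
for some $k>\alpha+1$. Then $V(y,s)=C(s)$ for an $S_0$-periodic curve $C$ in $\R^3$.
\end{thm}

\noindent{\em Remark 1.1 } In \cite{cha} the vorticity bound is assumed at every time, whereas we need it only at $s=0$. Joint continuity in $(y,s)$ and the uniformity in (\ref{decay}) are tacit in the statement of \cite{cha} and are used in its proof, where one radius $r_0$ is chosen for all $s$. Remark 2.1 below shows that our argument needs less.\\

As in \cite{cha}, Theorem \ref{t1} is a special case of a result for the system
\begin{equation}\label{v}
\left\{\begin{aligned}
&\frac{\partial V}{\partial s}+aV+b(y\cdot\nabla)V+(V\cdot\nabla)V=-\nabla P,\\
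&\mathrm{div}\,V=0,
\end{aligned}\right.
\end{equation}
with real constants $a$ and $b\neq0$.

\begin{thm}[Chae \cite{cha}]\label{t2}
Let $V\in C^1_sC^2_y(\R^{3+1})$ be an $S_0$-periodic solution of (\ref{v}) with the property (\ref{decay}). Suppose either that $(a+b)b<0$, or that $(a+b)b\geq0$ and (\ref{decayk}) holds for some $k>\frac{a+b}{b}$. Then $V(y,s)=C(s)$ for an $S_0$-periodic curve $C$ in $\R^3$.
\end{thm}

The earlier proofs known to us have two stages. The first shows that $\Omega$ has compact support. In \cite{cha} this is done by applying the maximum principle to $|\Omega|^2$ or $|y|^{2k}|\Omega|^2$, multiplied by a cut-off function, in four cases. For $\alpha>-1$ there is a shorter route, due to Chae and Shvydkoy \cite[Theorem 4.1]{cha-shv} for stationary profiles and to Chae and Tsai \cite[Theorem 2.2]{cha-tsai} for periodic ones. They assume $\Omega\in L^q$ for some $0<q<\frac{3}{\alpha+1}$, integrate the equation for $|\Omega|^q$ over annuli, and control the boundary terms along a suitable sequence of radii. The second stage, in all three papers, is the argument going back to \cite{cha07}: one derives an $L^q$ estimate on the whole space for every small $q>0$, and lets $q\downarrow0$.

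We replace both stages by two differential inequalities along a single trajectory. There are no cut-off functions, no integral estimates for $\Omega$, and no regularization of $|\Omega|^q$ at the zeros of $\Omega$. The signs of $b$ and $a+b$ need no separate treatment.

Several ingredients are borrowed. The smallness of $|\nabla V|$ and $|V|/|y|$ in the far field, and the final appeal to harmonic functions, are used as in \cite{cha-shv,cha-tsai,cha}. The weighted quantity $|y|^k|\Omega|$ and the reversal of time come from \cite{cha}. Following the vorticity along trajectories, and playing incompressibility against the scaling, is the idea of \cite{cha07}. It is also noted in \cite[Section 3.3]{cha-surv} that the vorticity transport formula rules out self-similar blow-up with compactly supported vorticity. The self-similar trajectories and their Jacobian are used by Constantin, Ignatova and Vicol \cite[Section 3]{civ}, who constrain the scaling exponent under an outgoing hypothesis on the flow. What we add is the observation that one escaping trajectory with nonzero vorticity is enough for Theorem \ref{t2}, and that the expansion of volume always supplies one.

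The paper \cite{cha} also contains the following estimate for (E), which is independent of the results above. We include it for completeness. Its proof is that of \cite{cha} with the cut-off function left out.

\begin{thm}[Chae \cite{cha}]\label{t3}
Let $v\in C([0,T);H^m(\R^3))$, $m>5/2$, solve (E), with vorticity $\omega$ and particle trajectory map $X_t$. Given $\eps>0$ and $t_0\in(0,T)$, there is $R_0=R_0(v_0,t_0,\eps)$ such that
$$
|\omega(X_t(z),t)|\leq e^{\eps t}|\omega_0(z)|\qquad\mbox{whenever $|z|\geq R_0$ and $0\leq t\leq t_0$}.
$$
\end{thm}

\section{Proof of the Main Theorems}

We formulate the argument for a linear equation, so that it applies both to the vorticity and to the magnetic field.

\begin{lem}\label{lem}
Let $b\neq0$ and $c\in\R$. Let $V,W\in C^1(\R^{3+1};\R^3)$ be $S_0$-periodic in $s$. Assume that $\mathrm{div}\,V=0$, that (\ref{decay}) holds, and that
\begin{equation}\label{w}
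\frac{\partial W}{\partial s}+cW+\big((by+V)\cdot\nabla\big)W=(W\cdot\nabla)V.
\end{equation}
If $|y|^k|W(y,0)|$ is bounded for some $k\geq0$ with $k>c/b$, then $W\equiv0$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem} }
Replacing $V$, $W$, $c$, $S_0$ by $b^{-1}V(y,s/b)$, $W(y,s/b)$, $c/b$, $|b|S_0$, we may assume that $b=1$ and $k>c$. Fix $\eps\in(0,1)$ so small that
$$
\gamma:=k(1-\eps)-c-\eps>0.
$$
Integrating (\ref{decay}) along rays gives $|V(y,s)|=o(|y|)$ uniformly in $s$. Hence there is $R>0$ such that
\begin{equation}\label{far}
|V(y,s)|\leq\eps|y|,\qquad|\nabla V(y,s)|\leq\eps\qquad\mbox{for $|y|\geq R$, $s\in\R$}.
\end{equation}

The field $y+V$ is $C^1$ and grows at most linearly, so the equation
$$
\frac{d}{ds}Y_s(z)=Y_s(z)+V(Y_s(z),s),\qquad Y_0(z)=z,
$$
defines diffeomorphisms $Y_s$ of $\R^3$ for all $s\in\R$. Since $\mathrm{div}\,(y+V)=3$, the map $Y_s$ multiplies volumes by $e^{3s}$. By (\ref{w}), the vector $w(s)=W(Y_s(z),s)$ solves the linear ordinary differential equation
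\begin{equation}\label{ode}
w'=-cw+(w\cdot\nabla)V(Y_s(z),s),
\end{equation}
so it vanishes either for all $s$ or for none.

Suppose $W\not\equiv0$. Then the open set $U=\{z\,|\,W(z,0)\neq0\}$ is nonempty. For large $s$ the set $Y_s(U)$, whose volume is $e^{3s}|U|$, does not fit in the ball $\{|y|\leq R\}$. Thus $|Y_{s_1}(z)|>R$ for some $z\in U$ and some $s_1$. We follow this trajectory, on which $w$ never vanishes. As long as $|Y_s(z)|\geq R$, we have by (\ref{far}) and (\ref{ode})
\begin{equation}\label{two}
\frac{d}{ds}\log|Y_s(z)|\geq1-\eps,\qquad\frac{d}{ds}\log|w(s)|\geq-c-\eps.
\end{equation}
By the first inequality the trajectory never returns to the ball, so both inequalities hold for all $s\geq s_1$. Therefore
$$
|Y_s(z)|^k\,|W(Y_s(z),s)|\geq R^k\,|w(s_1)|\,e^{\gamma(s-s_1)}\to\infty\quad\mbox{as $s\to\infty$}.
$$
But at the times $s=nS_0$, $n\in\mathbb N$, periodicity bounds the left side by $\sup_y|y|^k|W(y,0)|<\infty$. This is a contradiction. $\square$\\

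\noindent{\bf Proof of Theorems \ref{t1} and \ref{t2} }
The curl of (\ref{v}) is equation (\ref{w}) with $W=\Omega$ and $c=a+b$. (It holds first in the sense of distributions, and it then shows that $\partial_s\Omega$ is continuous, so that $\Omega\in C^1$.) Lemma \ref{lem} applies with the given $k$ if $(a+b)b\geq0$. It applies with $k=0$ if $(a+b)b<0$, since $\Omega(\cdot,0)$ is bounded by (\ref{decay}). Hence $\Omega\equiv0$, and
$$
\Delta V=\nabla\,\mathrm{div}\,V-\mathrm{curl}\,\Omega=0.
$$
The entries of $\nabla V(\cdot,s)$ are thus harmonic and tend to zero at infinity, so they vanish. This proves Theorem \ref{t2} with $C(s)=V(0,s)$. Theorem \ref{t1} is the case $a=\frac{\alpha}{\alpha+1}$, $b=\frac{1}{\alpha+1}$, in which $\frac{a+b}{b}=\alpha+1$. $\square$\\

\noindent{\em Remark 2.1 } The hypotheses can be relaxed in two ways. Neither is needed for the theorems as stated. We keep the normalization $b=1$.

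(i) In place of (\ref{decay}), it suffices that $\nabla V(y,s)\to0$ as $|y|\to\infty$ for each fixed $s$, and that $\int_0^{S_0}\|\nabla V(s)\|_{L^\infty}ds<\infty$. The flow is still global, by Gronwall's inequality. For $R\geq1$ the function
$$
\mu_R(s)=\sup_{|y|\geq R}\left(\frac{|V(y,s)|}{|y|}+|\nabla V(y,s)|\right)\leq|V(0,s)|+2\|\nabla V(s)\|_{L^\infty}
$$
tends to $0$ for each $s$ as $R\to\infty$. By dominated convergence we can fix $R$ with $\int_0^{S_0}\mu_R\leq\eps S_0$, and then $\int_{s_1}^s\mu_R\leq\eps(s-s_1+S_0)$ for $s\geq s_1$. Choose $z\in U$ and $s_1$ with $|Y_{s_1}(z)|>Re^{\eps S_0}$. Now (\ref{two}) holds with $\mu_R(s)$ in place of $\eps$, and it gives
$$
|Y_s(z)|>Re^{(1-\eps)(s-s_1)},\qquad|w(s)|\geq|w(s_1)|\,e^{-\eps S_0}e^{-(c+\eps)(s-s_1)}
$$
for all $s\geq s_1$. The proof ends as before.

(ii) As for smoothness, it suffices that $V$, $\nabla V$ and $W$ be continuous and that (\ref{w}) hold in the sense of distributions. Testing (\ref{w}) with the $C^1$ function $e^{-3s}\varphi(Y_s^{-1}(y),s)$, where $\varphi\in C_c^\infty(\R^{3+1})$, and substituting $y=Y_s(z)$, we obtain (\ref{ode}) in the sense of distributions in $(z,s)$. By continuity (\ref{ode}) then holds classically for every $z$, and this is our only use of (\ref{w}).\\

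\noindent{\bf Proof of Theorem \ref{t3} }
The space $H^{m-1}(\R^3)$ embeds in the space $C_0(\R^3)$ of continuous functions vanishing at infinity, so $\{\nabla v(t)\,|\,0\leq t\leq t_0\}$ is compact in $C_0(\R^3)$. Hence there is $R_1$ such that $|\nabla v(x,t)|\leq\eps$ for $|x|\geq R_1$ and $t\leq t_0$. A trajectory with $|z|\geq R_0:=R_1+\int_0^{t_0}\|v(t)\|_{L^\infty}dt$ stays in this region up to the time $t_0$. By the vorticity equation $\omega\in H^1(\R^3\times(0,t_0))$, and the chain rule gives
$$
\omega(X_t(z),t)=\omega_0(z)+\int_0^t\big((\omega\cdot\nabla)v\big)(X_\tau(z),\tau)\,d\tau
$$
for almost every $z$, and then for every $z$ by continuity. Gronwall's inequality yields the estimate. $\square$

\section{Remarks on the MHD system}

In ideal magnetohydrodynamics the magnetic field scales like the velocity. If $B$ denotes its profile, the change of variables of Section 1 leads to
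\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\frac{\partial V}{\partial s}+\frac{\alpha V+(y\cdot\nabla)V}{\alpha+1}+(V\cdot\nabla)V=(B\cdot\nabla)B-\nabla\Big(P+\frac12|B|^2\Big),\\
&\frac{\partial B}{\partial s}+\frac{\alpha B+(y\cdot\nabla)B}{\alpha+1}+(V\cdot\nabla)B=(B\cdot\nabla)V,\\
&\mathrm{div}\,V=\mathrm{div}\,B=0.
\end{aligned}\right.
\end{equation}
Lemma \ref{lem} also gives \cite[Theorem 3.1]{cha}. The assumption made there that $B$ tends to zero at infinity can be weakened to boundedness at one time.

\begin{thm}
Let $\alpha\neq-1$, and let $(V,B)\in C^1_sC^2_y(\R^{3+1})$ be an $S_0$-periodic solution of (\ref{mhd}) such that (\ref{decay}) holds and $B(\cdot,0)$ is bounded. Assume in addition:
\begin{itemize}
\item[(i)] if $\alpha>-1$, that $|\Omega(y,0)|=O(|y|^{-k_1})$ as $|y|\to\infty$ for some $k_1>\alpha+1$;
\item[(ii)] if $\alpha\geq0$, also that $|B(y,0)|=O(|y|^{-k_2})$ as $|y|\to\infty$ for some $k_2>\alpha$.
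\end{itemize}
Then $B\equiv0$, and $V(y,s)=C(s)$ for an $S_0$-periodic curve $C$ in $\R^3$.
\end{thm}

\noindent{\bf Proof }
The equation for $B$ is (\ref{w}) with $b=\frac{1}{\alpha+1}$ and $c=\frac{\alpha}{\alpha+1}$, so that $c/b=\alpha$. Lemma \ref{lem}, with $k=0$ if $\alpha<0$ and with $k=k_2$ if $\alpha\geq0$, gives $B\equiv0$. Then $V$ solves $\se$, and Theorem \ref{t1} applies. $\square$

\begin{thebibliography}{9}

\bibitem{cha07} D. Chae, {\em Nonexistence of self-similar singularities for the 3D incompressible Euler equations}, Comm. Math. Phys. {\bf 273} (2007), 203--215; arXiv:math/0601060.

\bibitem{cha-surv} D. Chae, {\em Incompressible Euler equations: the blow-up problem and related results}, arXiv:math/0703405.

\bibitem{cha} D. Chae, {\em Euler's equations and the maximum principle}, Math. Ann. {\bf 361} (2015), 51--66; arXiv:1308.1051.

\bibitem{cha-shv} D. Chae and R. Shvydkoy, {\em On formation of a locally self-similar collapse in the incompressible Euler equations}, Arch. Ration. Mech. Anal. {\bf 209} (2013), 999--1017; arXiv:1201.6009.

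\bibitem{cha-tsai} D. Chae and T.-P. Tsai, {\em On discretely self-similar solutions of the Euler equations}, Math. Res. Lett. {\bf 21} (2014), 437--447; arXiv:1304.7414.

\bibitem{civ} P. Constantin, M. Ignatova and V. Vicol, {\em On putative self-similarity for incompressible 3D Euler}, arXiv:2602.17570.

\bibitem{kat} T. Kato, {\em Nonstationary flows of viscous and ideal fluids in $\R^3$}, J. Funct. Anal. {\bf 9} (1972), 296--305.

\bibitem{maj} A. Majda and A. Bertozzi, {\em Vorticity and Incompressible Flow}, Cambridge Univ. Press, 2002.

\bibitem{xue} L. Xue, {\em Discretely self-similar singular solutions for the incompressible Euler equations}, arXiv:1408.6619.

\end{thebibliography}

\end{document}
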